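# On the right derived functor of K-theory: excision and polynomial homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a spectrum-valued functor on algebras over a field $k$ a *homology theory* if it is excisive and stable under infinite matrices. No homotopy invariance is required. We prove that Weibel's homotopy $K$-theory is the universal such theory: for every homology theory $E$, the spectrum of natural maps $KH\to E$ is $E(k)$ (Theorem 6.4). Thus the polynomial homotopy invariance built into $KH$ is forced by excision and stability. The proof has two parts. First, every homology theory extends to a truncating localizing invariant of dg categories (Theorem 5.2), which is a converse to the excision theorem of Land and Tamme. Second, among localizing invariants, $KH$ is the right derived functor of $K$-theory with respect to nilpotent extensions (Theorem 6.3).

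## 0. Introduction

In [C1], Cortiñas turns the derived functor analogy of Cuntz and Quillen into a theorem by inverting the infinitesimal deformations of pro-algebras. He compares the resulting nil-homotopy with polynomial homotopy, and shows that the left derived functor of rational $K$-theory is essentially the fiber of the Chern character. That functor is the best nil-invariant approximation mapping *into* $K$. The standard nil-invariant theory receiving a map *from* $K$ is Weibel's $KH$ [We], whose definition involves polynomial homotopies and no nilpotents. We show that $KH$ is nevertheless the solution of the dual problem.

Our main result (Theorem 6.4) says that if $E$ is any excisive, matrix stable functor from algebras to spectra, then evaluation at $1\in KH_0(k)$ is an equivalence
$$\operatorname{Map}(KH,E)\simeq E(k).$$
Hence every such $E$ admits products with $KH$ (6.5), and the universal excisive, matrix stable bivariant theory has $KH(B)$ as its value at $(k,B)$ (6.6). Cortiñas and Thom [CT] proved the latter formula for their theory $kk$, in which homotopy invariance is an axiom; see also [G]. Our theorem removes that axiom. It may be compared with Higson's theorem [Hi] that split exact, stable functors of $C^*$-algebras are homotopy invariant. In the algebraic setting an individual theory need not be homotopy invariant, as infinitesimal $K$-theory shows. It is the universal one that is. The theorem is also a noncommutative counterpart of the identification of $KH$ with the cdh sheafification of $K$ ([Ha], [KST]).

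The main step is to enlarge the domain of $E$. Land and Tamme [LT] showed that truncating localizing invariants of dg categories are excisive on algebras. We show that every excisive, matrix stable functor arises in this way, and does so universally (Theorem 5.2). In particular such a functor is automatically derived Morita invariant and satisfies Nisnevich and cdh descent (5.3).

The construction uses Waldhausen's $S_\bullet$-construction [Wa] and the Karoubi–Schlichting suspension [S], as in the construction of noncommutative motives [BGT]. Invariants commuting with $\omega_1$-filtered colimits are studied in [RSW]. The closest earlier work to Theorem 6.3 is Efimov's calculation of maps out of the motive of the affine line by means of truncated polynomial algebras [E]; see also the discussion of $\mathbb A^1$-invariance in [MN]. For invariants commuting with all filtered colimits, 6.3 can be extracted from Efimov's results, and we borrow from him the presentation of nilpotent endomorphisms used in its proof. The invariants we must treat do not commute with filtered colimits, so we argue directly.

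Section 1 extends a homology theory from algebras to linear categories. In Sections 2 and 3 we make a functor of dg categories first additive and then localizing. Section 4 shows that, for a homology theory, this process does not change the values on algebras. The extension theorem is proved in Section 5, and the results on $KH$ in Section 6.

**Note on Notation.** The ground field $k$ is arbitrary. We write $\mathrm{Alg}$ for associative, not necessarily unital algebras, $A^+$ for the unitalization, $\mathrm{Lin}$ for small $k$-linear categories and $\mathrm{dgCat}$ for small dg categories. Grading is cohomological, and *connective* means concentrated in degrees $\le 0$. An algebra or category is *countable* if it has countably many objects and countable dimension.

*All functors with values in the $\infty$-category of spectra are assumed to commute with $\omega_1$-filtered colimits.* Such a functor is the same thing as an arbitrary functor on countable objects, so the assumption only fixes the values on uncountable ones. It holds for $K$, $KH$, $HP$ and $TC$. We write $\operatorname{Map}$ for spectra of natural maps and $[1]$ for the shift. The letters $\Gamma$ and $\Sigma$ are reserved for the cone and suspension of a category.

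## 1. Homology Theories and Linear Categories

**1.0.** A *homology theory* is a functor $E$ from $\mathrm{Alg}$ to spectra with $E(0)=0$ such that:

- **(E1)** $E(I)\to E(A)\to E(A/I)$ is a fiber sequence for every ideal $I\subset A$;
- **(E2)** $E$ inverts the corner embedding $A\to M_\infty A$.

Examples are $KH$, periodic cyclic homology in characteristic zero [CQ], and the fiber $K^{\inf}$ of the cyclotomic trace ([C2], [LT]). The last is not homotopy invariant, because $NK(k)=0$ and $NTC(k)\neq0$.

A functor $H$ on $\mathrm{dgCat}$ is a *localizing invariant* if it inverts Morita equivalences and $H(\mathcal A)\to H(\mathcal B)\to H(\mathcal B/\mathcal A)$ is a fiber sequence for every full subcategory $\mathcal A\subset\mathcal B$. Here $\mathcal B/\mathcal A$ is the dg quotient [D]. We call $H$ *truncating* if it inverts $\mathcal A\to H^0\mathcal A$ for connective $\mathcal A$, and *nil-invariant* if it inverts nilpotent extensions of unital algebras. Put
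$$\operatorname{Res}H(A)=\operatorname{fib}\big(H(A^+)\to H(k)\big).$$

We use the following results of [LT, §3 and Appendix A], in their $k$-linear form. A truncating localizing invariant is nil-invariant, takes Milnor squares to cartesian squares, and satisfies cdh descent. Both $KH$ and $K^{\inf}$ are truncating.

For the rest of this section $E$ is a homology theory. A *pairing* $\Pi$ over an algebra $R$ consists of a right module $P$, a left module $Q$ and a bimodule map $\langle\,,\rangle:Q\otimes P\to R$. It defines an algebra
$$M(\Pi)=P\otimes_RQ,\qquad (p\otimes q)(p'\otimes q')=p\langle q,p'\rangle\otimes q'.$$
Morphisms of pairings are pairs of module maps preserving $\langle\,,\rangle$. For orthogonal sums we have $M(\Pi\oplus\Pi)=M_2M(\Pi)$ and $M(\Pi^{(\mathbb N)})=M_\infty M(\Pi)$.

**Lemma 1.1.**
(i) *Any two morphisms $\Pi\to\Pi'$ induce homotopic maps $EM(\Pi)\to EM(\Pi')$.*
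(ii) *$E$ vanishes on nilpotent algebras.*

*Proof.* Since $M_\infty M_nA\cong M_\infty A$, all corner embeddings $\iota_j:A\to M_nA$ become equivalences. The transposition $(23)$ of $M_3A$ fixes $\iota_1$, so it acts as the identity, and $E\iota_2\simeq E\iota_3$. It follows that $E\iota_1\simeq E\iota_2$ for $M_2A$. Given $f,f':\Pi\to\Pi'$, we have $(f\oplus f')\iota_1=\iota_1f$ and $(f\oplus f')\iota_2=\iota_2f'$. This gives (i).

A square-zero algebra $V$ is $M(\Pi)$ for the zero pairing between $V$ and $k$. Both $1$ and $0$ are endomorphisms of this $\Pi$, so $E(V)=0$. Now (ii) follows from (E1). ∎

For a linear category put $[\mathcal A]=\bigoplus_{a,b}\mathcal A(a,b)$, with matrix multiplication. If $\mathcal A\subset\mathcal B$ is full, write $\mathcal B/\langle\mathcal A\rangle$ for the quotient by the ideal generated by the identities of the objects of $\mathcal A$.

**Proposition 1.2.** *$E[\mathcal A]\to E[\mathcal B]\to E[\mathcal B/\langle\mathcal A\rangle]$ is a fiber sequence.*

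*Proof.* We may assume that $\mathcal B$ is countable. Let $R=[\mathcal A]$, $P=[\mathcal B]R$ and $Q=R[\mathcal B]$. By (E1) we must show that $E(R)\to E(I)$ is an equivalence, where $I=PQ$.

Multiplication pairs $Q$ with $P$, and there is an orthogonal decomposition $P=R\oplus P'$, $Q=R\oplus Q'$. Choose surjections $\bigoplus_je_jR\to P'$ and $\bigoplus_iRe_i'\to Q'$, where $e_j,e_i'$ are countably many identity morphisms. Pull the pairing back along them to get $\Pi'$, and put $\Pi=R\oplus\Pi'$. The homomorphism $M(\Pi)\to I$ is onto, and its kernel $N$ satisfies $M(\Pi)\,N\,M(\Pi)=0$. By 1.1(ii), $EM(\Pi)\simeq E(I)$.

Let $p_j,q_i$ be the generators of $\Pi'$, and $g_{ij}=\langle q_i,p_j\rangle$. Consider the standard pairing $R^{(\mathbb N\sqcup\mathbb N)}$, with basis $u_i,w_j$ and dual basis $u_i^*,w_j^*$. The formulas
$$p_j\mapsto w_je_j+\sum_{i\le j}u_ig_{ij},\qquad q_i\mapsto e_i'u_i^*+\sum_{j<i}g_{ij}w_j^*$$
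define a morphism from $\Pi'$ to it. Hence there are morphisms
$$R\to\Pi\to R^{(\mathbb N)}\to\Pi^{(\mathbb N)}.$$
By 1.1(i) and (E2), both composites of two consecutive arrows become equivalences. Therefore so does the first arrow, and $M(R)=R$. ∎

**1.3. Extension to linear categories.** The functor $\mathcal A\mapsto E[\mathcal A]$ is defined only for functors that are injective on objects. By 1.2 it inverts those that are equivalences.

The main theorem of [LNS] says that, in a cofibration category with good cylinders, the subcategory of cofibrations has the same $\infty$-categorical localization as the whole category. It applies to countable linear categories: the cofibrations are the functors injective on objects, the weak equivalences are the equivalences, and the cylinder doubles the objects. So our functor extends uniquely to a functor on $\mathrm{Lin}$ inverting equivalences, which we still call $E$.

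By 1.1 and 1.2, this functor is Morita invariant and inverts full, essentially surjective functors with nilpotent kernel. It preserves finite products of additive categories. Hence $E(f\oplus g)\simeq E(f)+E(g)$ for functors between additive categories.

**1.4. Restriction.** For a dg category $\mathcal A$, let $\mathcal A'$ be the category consisting of the free module $[\mathcal A]^+$ and its summands $1_a[\mathcal A]^+$. It contains $\mathcal A$ and is Morita equivalent to $[\mathcal A]^+$. The quotient $\mathcal A'/\langle\mathcal A\rangle$ is Morita equivalent to $k$. So is the dg quotient, because $[\mathcal A]$ has local units. Thus if $G$ is a localizing invariant, or the extension of a homology theory, then
$$G(\mathcal A)\simeq\operatorname{fib}\big(G([\mathcal A]^+)\to G(k)\big).\tag{1}$$
This is natural in $G$ and in functors injective on objects.

In particular, truncation may be tested on dg algebras, as in [LT]. If $H$ is truncating, then $\operatorname{Res}H$ is a homology theory. Indeed, (E1) holds by [LT]. Formula (1) gives (E2) for unital algebras, and the general case follows by (E1).

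Formula (1) also shows that the extension of $\operatorname{Res}H$ is $H|_{\mathrm{Lin}}$, and that maps between homology theories may be computed on $\mathrm{Alg}$ or on $\mathrm{Lin}$.

## 2. The Additive Approximation

**2.0.** A dg category is *pretriangulated* if it has a zero object, shifts and cones up to strict isomorphism. An example is the category $\operatorname{Tw}\mathcal A$ of one-sided twisted complexes.

If $\mathcal C$ is pretriangulated, then $Z^0\mathcal C$ is an exact category whose conflations are the sequences that split after forgetting the differential. Let $\mathcal P\mathcal C\subset Z^0\mathcal C$ be the subcategory of contractible objects. Its conflations split, each of its objects is a retract of some $C(X)=\operatorname{cone}(1_X)$, and
$$H^0\mathcal C=Z^0\mathcal C/\langle\mathcal P\mathcal C\rangle.$$

For an exact category $\mathcal E$, Waldhausen's $S_n\mathcal E$ is the exact category of $n$-step filtered objects with chosen subquotients. Let $S_n\mathcal C$ be the dg category with the objects of $S_nZ^0\mathcal C$ and with natural maps of all degrees. It is pretriangulated, and
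$$Z^0S_n\mathcal C=S_nZ^0\mathcal C,\qquad \mathcal PS_n\mathcal C=S_n\mathcal P\mathcal C.$$
Its morphism complexes are finitely filtered by those of $\mathcal C$, and its objects are iterated cones of objects with one nonzero subquotient. So $S_n$ preserves quasi-equivalences.

A *preinvariant* is a spectrum-valued functor of pretriangulated dg categories (respectively, exact categories) that inverts quasi-equivalences (respectively, equivalences) and preserves finite products. It is *additive* if $f_*=f'_*+f''_*$ on homotopy groups for every conflation $f'\to f\to f''$ of dg (respectively, exact) functors. Localizing invariants are additive.

For a preinvariant $G$ put $DG=|G\circ S_\bullet|[-1]$. The $1$-skeleton gives a map $G\to DG$. Set
$$G^{\rm add}=\operatorname{colim}(G\to DG\to D(DG)\to\cdots).$$

**Lemma 2.1.** (Compare [Wa, 1.3].)
(i) *$G^{\rm add}$ is additive. If $G$ is additive, then $G\simeq G^{\rm add}$.*
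(ii) *Let $E$ be a homology theory. Write $E^{\rm ex}$ for $E^{\rm add}$ on exact categories, and $F=(E\circ H^0)^{\rm add}$. Then $E^{\rm ex}=E$ on split exact categories, and there is a natural fiber sequence*
$$E(\mathcal P\mathcal C)\to E^{\rm ex}(Z^0\mathcal C)\to F(\mathcal C).\tag{2}$$

*Proof.* (i) For any preinvariant $G'$, the $2$-simplices show that the maps $d_1$ and $d_0+d_2$ from $G'(S_2\mathcal C)$ to $G'(\mathcal C)$ become homotopic in $DG'(\mathcal C)$. Taking $G'=D^nG$ proves additivity. If $G$ is additive, then $G(S_n\mathcal C)\simeq G(\mathcal C)^n$. So $G(S_\bullet\mathcal C)$ is the bar construction, and $G\simeq DG$.

(ii) Let $\mathcal W$ be split exact. Then so is $S_n\mathcal W$, and the subquotient functor $S_n\mathcal W\to\mathcal W^n$ is full and essentially surjective with nilpotent kernel. So $E(S_\bullet\mathcal W)$ is a bar construction, and $D^nE(\mathcal W)=E(\mathcal W)$ by induction. For (2), apply 1.2 to $\mathcal P\mathcal C'\subset Z^0\mathcal C'$ for every $\mathcal C'=S_{n_1}\cdots S_{n_r}\mathcal C$, and pass to the colimit. ∎

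## 3. The Localizing Approximation

**3.0. Cone and suspension.** (Compare [S].) Let $\mathcal C$ be pretriangulated. The dg categories $\Gamma\mathcal C$ and $\Sigma\mathcal C$ both have as objects the sequences of inflations $X_0\rightarrowtail X_1\rightarrowtail\cdots$ in $Z^0\mathcal C$. Their morphism complexes are
$$\Gamma\mathcal C(X,Y)=\lim_i\operatorname{colim}_j\mathcal C(X_i,Y_j),\qquad
\Sigma\mathcal C(X,Y)=\operatorname{colim}_N\Gamma\mathcal C(X,Y/Y_N).\tag{3}$$
Thus $\Sigma\mathcal C$ is the quotient of $\Gamma\mathcal C$ by the *finite* maps, those landing in some $Y_N$. Constant sequences embed $\mathcal C$ in $\Gamma\mathcal C$ and become zero in $\Sigma\mathcal C$.

Both categories are pretriangulated. Indeed, a closed map in $\Sigma\mathcal C$ lifts to a closed map $X\to Y/Y_N$ in $\Gamma\mathcal C$, and after reindexing, cones are formed levelwise. Both constructions commute with $\omega_1$-filtered colimits.

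The category $H^0\Gamma\mathcal C$ consists of the countable semifree modules, that is, of the $\omega_1$-compact objects of the derived category of $\mathcal C$. Since the objects of $\mathcal C$ are compact, the maps $Y\to Y/Y_N$ are cofinal among those with cone in $\mathcal C$. So $H^0\Sigma\mathcal C$ is the Verdier quotient $H^0\Gamma\mathcal C/H^0\mathcal C$. In particular, $\Gamma$ and $\Sigma$ take Morita equivalences to quasi-equivalences.

A *row* is a sequence $s=(\mathcal A\to\mathcal B\to\mathcal Q)$ of pretriangulated dg categories whose composite takes values in contractible objects. It is *exact* if $H^0\mathcal A\to H^0\mathcal B$ is fully faithful with Verdier quotient $H^0\mathcal Q$.

If $s$ is exact, then so is $\Gamma s$, by Neeman's localization theorem for $\omega_1$-compact objects [N, 4.4.9]. The row $\Sigma s$ is exact too. Its first functor is fully faithful because a map from an object of $\mathcal B$ to one of $\Gamma\mathcal A$ factors through $\mathcal A$, and its quotient is $H^0\Gamma\mathcal Q/H^0\mathcal Q$.

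A preinvariant $F$ vanishes on categories of contractible objects. So a row has a functorial *defect* $\delta(s)$, the total cofiber of $F(\mathcal A)\to F(\mathcal B)\to F(\mathcal Q)$.

If $F$ is additive, then $F(\Gamma\mathcal C)=0$ by the Eilenberg swindle. The row $\mathcal C\to\Gamma\mathcal C\to\Sigma\mathcal C$ therefore gives maps
$$F(\mathcal C)\to F(\Sigma\mathcal C)[-1],\qquad \delta(s)\to\delta(\Sigma s)[-1].\tag{4}$$

**Lemma 3.1.** *If $F$ is additive and $s$ is exact, then the second map in (4) is zero on homotopy groups.*

*Proof.* Up to quasi-equivalence, $s$ is an $\omega_1$-filtered colimit of rows
$$\operatorname{Tw}\mathcal A_0\to\operatorname{Tw}\mathcal B_0\to\operatorname{Tw}(\mathcal B_0/\mathcal A_0)$$
with $\mathcal B_0$ countable and $\mathcal A_0$ full. So we may assume that $s$ is such a row.

The restriction of any $Y\in\Gamma\mathcal B$ to $\mathcal A_0$ then has countable-dimensional cohomology, hence a countable semifree resolution. This gives a triangle
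$$A_Y\to Y\to N_Y$$
with $A_Y\in\Gamma\mathcal A$ and $N_Y$ right orthogonal to $\Gamma\mathcal A$.

Let $\mathcal Q'\subset\Gamma\mathcal Q$ consist of the objects homotopy equivalent to objects of $\mathcal Q$, and let $\mathcal B'\subset\Gamma\mathcal B$ be its preimage. Consider the row
$$s'=(\Gamma\mathcal A\to\mathcal B'\to\mathcal Q'),\qquad s\subset s'\subset\Gamma s.$$

We claim that $\delta(s')=0$. Let $\mathcal O\subset\mathcal B'$ be the right orthogonal of $\Gamma\mathcal A$. The functor $\mathcal O\to\mathcal Q'$ is a quasi-equivalence. So is the middle term functor to $\mathcal B'$ from the full subcategory of $S_2\mathcal B'$ of conflations beginning in $\Gamma\mathcal A$ and ending in $\mathcal O$. Additivity now gives $F(\mathcal B')\simeq F(\Gamma\mathcal A)\oplus F(\mathcal O)$, which proves the claim.

Let $s''=(\Sigma\mathcal A\to\mathcal B''\to\mathcal Q'')\subset\Sigma s$ be formed by the full subcategories on the objects of $s'$. All objects of $\mathcal Q''$ are contractible. Each $Y\in\mathcal B'$ has the same image in $H^0\Gamma\mathcal Q$ as some $b\in\mathcal B$, and then $N_Y\simeq N_b$. So $\mathcal B'$ is generated by $\Gamma\mathcal A$ and $\mathcal B$ as a triangulated category. It follows that $\Sigma\mathcal A\to\mathcal B''$ is a quasi-equivalence, and $\delta(s'')=0$.

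Finally, the sequence $s\to s'\to s''$ maps to $s\to\Gamma s\to\Sigma s$, and both middle terms have zero defect. Hence (4) factors through $\delta(s'')[-1]=0$. ∎

Let $G$ be a functor on $\mathrm{dgCat}$ whose restriction to pretriangulated categories is a preinvariant. Using (4), put
$$G^\natural(\mathcal A)=\operatorname{colim}_m G^{\rm add}(\Sigma^m\operatorname{Tw}\mathcal A)[-m].$$
This is an exact functor of $G$, and there is a natural map $\theta:G\to G^\natural$.

**Proposition 3.2.**
(i) *$G^\natural$ is a localizing invariant.*
(ii) *If $G$ is localizing, then $\theta$ is an equivalence.*
(iii) *If $G^\natural=0$, then $\operatorname{Map}(G,H)=0$ for every localizing $H$.*

*Proof.* The functor $G^\natural$ is Morita invariant by 3.0. Its defect on an exact row $s$ is $\operatorname{colim}\delta(\Sigma^ms)[-m]$, which vanishes by 3.1. This proves (i). Part (ii) follows from 2.1(i) and the exactness of $\mathcal C\to\Gamma\mathcal C\to\Sigma\mathcal C$. For (iii), the composite of any map $G\to H[i]$ with the equivalence $\theta$ factors through $G^\natural$. ∎

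## 4. Connective Categories

Throughout this section $E$ is a homology theory, and $E^{\rm ex}$ and $F$ are as in 2.1. We compute $(E\circ H^0)^\natural$ on connective categories. The first lemma does the work that would otherwise be done by a polynomial homotopy.

**Lemma 4.1.** *Let $\mathcal E$ be an exact category. Suppose that exact functors $X\mapsto X_{\le n}$, $n\in\mathbb Z$, give a filtration by inflations which is finite on each object. Then $X\mapsto\bigoplus_n\operatorname{gr}_nX$ acts as the identity on $\pi_*G(\mathcal E)$ for every additive $G$.*

*Proof.* Put $X_{\ge n}=X/X_{\le n-1}$. The sums
$$T_+X=\bigoplus_{n\ge1}X_{\ge n},\qquad T_-X=\bigoplus_{n\le-2}X_{\le n}$$
are finite for each $X$, and define exact functors. There are conflations of functors
$$\bigoplus_{n\ge0}\operatorname{gr}_nX\to X_{\ge0}\oplus T_+X\to T_+X,\qquad
T_-X\to X_{\le-1}\oplus T_-X\to\bigoplus_{n<0}\operatorname{gr}_nX,$$
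and $X_{\le-1}\to X\to X_{\ge0}$. Apply additivity to all three. ∎

**4.2. Suspension of exact categories.** The formulas (3) also define linear categories $\Gamma\mathcal E$ and $\Sigma\mathcal E$ for an exact category $\mathcal E$. Call a sequence in either one a conflation if it is isomorphic to a sequence given by an object of $\Gamma S_2\mathcal E$. We use this in two cases only.

(a) If $\mathcal E$ is split exact, then $\Gamma\mathcal E$ is the category of countable sums and $\Sigma\mathcal E=\Gamma\mathcal E/\langle\mathcal E\rangle$. Both are split exact.

(b) If $\mathcal E=Z^0\mathcal C$, then $\Gamma\mathcal E=Z^0\Gamma\mathcal C$ and $\Sigma\mathcal E=Z^0\Sigma\mathcal C$ as exact categories. Indeed, a conflation with ends $X,Z$ is classified by a closed map $Z\to X[1]$. This map is defined levelwise after reindexing and, for $\Sigma$, after replacing $X$ by some $X/X_N$.

An exact functor between categories of either kind induces exact functors on $\Gamma$ and $\Sigma$, even if it does not come from a dg functor. Likewise a conflation of exact functors induces conflations. Hence $E^{\rm ex}(\Sigma^m-)$ and $E^{\rm ex}(\Gamma\Sigma^m-)$ are additive on these categories, and the proof of 4.1 applies to them.

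**Proposition 4.3.** *If $\mathcal A$ is connective, then $\theta:E(H^0\mathcal A)\to(E\circ H^0)^\natural(\mathcal A)$ is an equivalence.*

*Proof.* Let $\mathcal C_m=\Sigma^m\operatorname{Tw}\mathcal A$ and $\mathcal E=Z^0\mathcal C_0$. Say that a summand $a[n]$ of a twisted complex has *weight* $n$. As $\mathcal A$ is connective, maps of degree zero do not raise weights, and twisting differentials lower them strictly. So the weight filtration on $\mathcal E$ satisfies the hypothesis of 4.1.

The associated graded defines an exact functor
$$\operatorname{gr}:\mathcal E\to\mathcal W=\bigoplus_{n\in\mathbb Z}\operatorname{add}(\mathcal A^0),$$
where $\operatorname{add}$ denotes the additive hull and $\mathcal W$ is split exact. It has an evident section. By 4.1 and 4.2, $\operatorname{gr}$ induces equivalences on $E^{\rm ex}(\Sigma^m-)$ and $E^{\rm ex}(\Gamma\Sigma^m-)$ for all $m\ge0$.

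*Step 1: the maps $F(\mathcal C_m)\to F(\mathcal C_{m+1})[-1]$ are equivalences.* Put $\mathcal C=\mathcal C_m$. By (2), it suffices to show that $E^{\rm ex}\circ Z^0$ and $E\circ\mathcal P$ both take $\mathcal C\to\Gamma\mathcal C\to\Sigma\mathcal C$ to a fiber sequence.

For the first functor we may replace $\mathcal E$ by $\mathcal W$. The claim then follows from 4.2(a), 2.1(ii) and 1.2.

For the second, closed maps $C(X)\to Y$ correspond to arbitrary degree zero maps $X[1]\to Y$, both in $\Gamma\mathcal C$ and in $\Sigma\mathcal C$. So every closed map $C(X)\to C(X')$ in $\Sigma\mathcal C$ lifts to a closed map in $\Gamma\mathcal C$. A lift of zero is finite, and so factors through some $C(X'_N)\in\mathcal P\mathcal C$. Hence $\mathcal P\Gamma\mathcal C/\langle\mathcal P\mathcal C\rangle\to\mathcal P\Sigma\mathcal C$ is a Morita equivalence, and 1.2 applies.

It remains to show that $E(H^0\mathcal A)\to F(\mathcal C_0)$ is an equivalence. Let $\mathcal K\subset\mathcal P\mathcal C_0$ be the full subcategory on the objects $c(a,n)=C(a[n])$. Every $C(X)$ is a finite sum of these, because $C$ is exact and conflations of contractible objects split. By (2),
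$$F(\mathcal C_0)\simeq\operatorname{cofib}\big(\operatorname{gr}:E(\mathcal K)\to E(\mathcal W)\big).\tag{5}$$

A morphism $c(a,n)\to c(b,m)$ is a pair $(x,y)\in\mathcal A^{m-n}(a,b)\oplus\mathcal A^{m-n-1}(a,b)$, namely its restriction to $a[n+1]$. There are no nonzero ones if $m>n+1$. Up to signs, $\operatorname{gr}$ is given by
$$\operatorname{gr}(x,y)=\begin{cases}y&m=n+1,\\(x,\;x+dy)&m=n,\\dx&m=n-1,\\0&m<n-1.\end{cases}\tag{6}$$

*Step 2: $\mathcal A$ is concentrated in degree zero.* The morphisms with $m=n+1$ form a square-zero ideal of $\mathcal K$, and the quotient is Morita equivalent to $\mathcal W$. So (5) is the cofiber of $1+\sigma$ on $E(\mathcal W)$, where $\sigma$ shifts weights by one. The map from $E(\mathcal A)$ is induced by the inclusion in weight zero.

Column-finite matrices with entries in $\mathbb N$ define functors between the categories $\bigoplus_S\operatorname{add}(\mathcal A)$, for countable sets $S$. Up to isomorphism, this respects sums and products of matrices. Taking differences, we obtain an additive functor
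$$\mathbb Z^{(S)}\longmapsto\pi_*E\Big(\bigoplus_S\operatorname{add}\mathcal A\Big)$$
on countable free abelian groups. The map
$$\mathbb Z[\sigma^{\pm1}]\oplus\mathbb Z\to\mathbb Z[\sigma^{\pm1}],\qquad(f,c)\mapsto(1+\sigma)f+c,$$
is an isomorphism. Hence so is the induced map $\pi_*E(\mathcal W)\oplus\pi_*E(\mathcal A)\to\pi_*E(\mathcal W)$, as required.

*Step 3: the general case.* By Step 2, it suffices to show that (5) is unchanged when $\mathcal A$ is replaced by $H^0\mathcal A$. Replace $\mathcal W$ by the Morita equivalent category $\mathcal W'$ which has the objects of $\mathcal K$ and $\mathcal W'(c,c')=\mathcal W(\operatorname{gr}c,\operatorname{gr}c')$.

Passing to $H^0\mathcal A$ induces surjections on the algebras $[\mathcal K]$ and $[\mathcal W']$. Let $J$ and $J'$ be their kernels. By (E1) we must show that $E(J)\simeq E(J')$.

The ideal $J'$ consists of the morphisms with entries in $d\mathcal A^{-1}$. Formula (6) shows that $J\to J'$ is onto. Its kernel $N$ has components only for $m\le n$. Let $N'\subset N$ be the ideal of components with $m<n$. The diagonal components of $N$ are the pairs $(0,y)$ with $dy=0$, and their products vanish. So $N/N'$ is square-zero, and $E(N')\simeq E(N)$.

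Let $\mathcal B$ be the linear category with objects $n\in\mathbb Z$, endomorphism rings $k$, and remaining morphisms the blocks of $N'$. Its additive hull has a filtration as in 4.1. By 4.1 and 2.1(ii), $E$ inverts $[\mathcal B]\to[\mathcal B]/N'$. Therefore $E(N')=0$, and $E(J)\simeq E(J')$. ∎

## 5. Excision Implies Localization

**5.0.** Write $\mathrm{Hom}$ for the $\infty$-category of homology theories and $\mathrm{Tr}$ for that of truncating localizing invariants. Their defining conditions can be tested on countable objects, since every instance is an $\omega_1$-filtered colimit of countable ones. Each is thus cut out of a presentable functor category by a set of conditions that are stable under limits and colimits. So each is a reflective subcategory.

**Lemma 5.1.** *If $E\in\mathrm{Hom}$ and $H\in\mathrm{Tr}$, then $\operatorname{Map}(E\circ H^0,H)\simeq\operatorname{Map}(E,\operatorname{Res}H)$.*

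*Proof.* The truncation $\tau_{\le0}$ is right adjoint to the inclusion of connective dg categories. So $E\circ H^0=E\circ H^0\circ\tau_{\le0}$ is left Kan extended from them, and the left side may be computed there.

On connective categories $H\simeq H\circ H^0$, and $H^0$ is left adjoint to the full inclusion of $\mathrm{Lin}$. So precomposition with $H^0$ is fully faithful, and the left side equals $\operatorname{Map}(E,H|_{\mathrm{Lin}})$. Now use 1.4. ∎

**Theorem 5.2.** *The functor $\operatorname{Res}:\mathrm{Tr}\to\mathrm{Hom}$ has a left adjoint $L$, and the unit $E\to\operatorname{Res}LE$ is an equivalence. In particular, every homology theory is the restriction of a truncating localizing invariant.*

*Proof.* Let $u:E\circ H^0\to LE$ be the reflection into $\mathrm{Tr}$. By 5.1, $L$ is left adjoint to $\operatorname{Res}$.

Put $\Psi=(E\circ H^0)^\natural$. It is localizing by 3.2(i) and truncating by 4.3. So there is a map $\alpha:LE\to\Psi$ with $\alpha u\simeq\theta$. By 3.2(ii), $u^\natural$ gives a map $\beta:\Psi\to LE$ with $\beta\theta\simeq u$. Then $\beta\alpha u\simeq u$, whence $\beta\alpha\simeq1$.

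On a linear category $\theta$ is an equivalence, by 4.3. There $\alpha$ has both a left and a right inverse, so $\alpha$ and $u$ are equivalences. ∎

**Corollary 5.3.** *Let $E$ be a homology theory.*
(i) *If $A$ and $B$ are unital algebras whose dg categories of perfect complexes are quasi-equivalent, then $E(A)\simeq E(B)$.*
(ii) *$E$ extends from commutative algebras to schemes of finite type over $k$, and the extension satisfies Nisnevich and cdh descent.*

*Proof.* Apply $LE$ to categories of perfect complexes, and use 1.0 for (ii). ∎

## 6. The Right Derived Functor of K-theory

**6.0.** We now regard Morita invariant functors as functors on the localization of $\mathrm{dgCat}$ at the Morita equivalences. This $\infty$-category is semiadditive and closed symmetric monoidal [T]. Its internal Hom $\operatorname{Fun}(\Lambda,\mathcal D)$ consists of the bimodules that are perfect over $\mathcal D$. The space of maps $\Lambda\to\mathcal D$ is the space of objects of $\operatorname{Fun}(\Lambda,\mathcal D)$.

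Let $K^\oplus(\mathcal D)$ be the group completion, under direct sum, of the space of perfect $\mathcal D$-modules. For a countable unital algebra $\Lambda$, put $R_\Lambda=K^\oplus\operatorname{Fun}(\Lambda,-)$. For product-preserving functors on a semiadditive $\infty$-category, the $E_\infty$-structures are automatic [GGN]. So the Yoneda lemma gives
$$\operatorname{Map}(R_\Lambda,H)\simeq H(\Lambda)\tag{7}$$
for every localizing $H$.

We write $K$ for nonconnective $K$-theory, and $KH=|K(-\otimes k[\Delta^\bullet])|$. A map $G\to G'$ is an *$H$-equivalence* if it induces an equivalence on $\operatorname{Map}(-,H)$.

**Lemma 6.1.** *For every dg category $\mathcal M$ and every localizing $H$, the map $K^\oplus(\mathcal M\otimes-)\to K(\mathcal M\otimes-)$ is an $H$-equivalence.*

*Proof.* By 3.2(iii) it suffices to show that $\natural$ inverts this map. Factor it through the connective cover $K_{\ge0}(\mathcal M\otimes-)$.

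Tensoring with $\mathcal M$ commutes with $S_\bullet$ up to Morita equivalence. The space obtained by applying $S_\bullet$ to spaces of objects is connected, hence already group complete. So $DK^\oplus=K_{\ge0}$. Moreover $DK^\oplus\to DK_{\ge0}$ is an equivalence, by Waldhausen's theorem that the iterated $S_\bullet$-constructions form an $\Omega$-spectrum from the first term on [Wa, 1.5.3]. Thus the first factor is inverted by $(-)^{\rm add}$.

The cofiber $G$ of the second factor is additive and has homotopy only in negative degrees. Then $G(\Sigma^m-)[-m]$ has homotopy only in degrees below $-m$, so $G^\natural=0$. ∎

Let $\mathcal N$ be the category of perfect complexes on $\mathbb A^1$ supported at the origin. The residue field at the origin defines a map $k\to\mathcal N$, which is split by forgetting the action of the coordinate.

**Lemma 6.2.** (Compare [E].) *If $H$ is a nil-invariant localizing invariant, then $K\to K(\mathcal N^{\otimes i}\otimes-)$ is an $H$-equivalence for every $i\ge 1$.*

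*Proof.* Put $\Lambda_n=k[t]/(t^n)$. The category $\mathcal N$ is the bounded derived category of finite-dimensional nilpotent $k[t]$-modules. So
$$\mathcal N=\operatorname{colim}_nD^b(\Lambda_n),\qquad D^b(\Lambda_n)=\operatorname{Fun}(\Lambda_n,k).$$

By the Koszul resolution, every object of $\operatorname{Fun}(k[t_1,\dots,t_i],\mathcal D)$ is perfect over $\mathcal D[t_1,\dots,t_i]$. Hence $\mathcal N^{\otimes i}\otimes\mathcal D$ is the full subcategory of this functor category where the $t_j$ act nilpotently. Tensor product and restriction of scalars now give functors
$$\operatorname{colim}_nD^b(\Lambda_n)^{\otimes i}\otimes\mathcal D\longrightarrow\operatorname{colim}_n\operatorname{Fun}(\Lambda_n^{\otimes i},\mathcal D)\longrightarrow\mathcal N^{\otimes i}\otimes\mathcal D.$$
They are natural in $\mathcal D$, and their composite is an equivalence. They are also compatible with the maps from $\mathcal D$, which is the term $n=1$.

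Therefore the cofiber of $K^\oplus\to K^\oplus(\mathcal N^{\otimes i}\otimes-)$ is a retract of
$$\operatorname{colim}_n\operatorname{cofib}\big(R_k\to R_{\Lambda_n^{\otimes i}}\big).$$
By (7), the spectrum of maps from this colimit to $H$ is
$$\lim_n\operatorname{fib}\big(H(\Lambda_n^{\otimes i})\to H(k)\big),$$
which vanishes by nil-invariance. Now apply 6.1. ∎

**Theorem 6.3.** (The right derived functor of $K$-theory) *For every nil-invariant localizing invariant $H$,*
$$\operatorname{Map}(KH,H)\xrightarrow{\ \sim\ }\operatorname{Map}(K,H)\xrightarrow{\ \sim\ }H(k).$$
*Thus $K\to KH$ is the initial map from $K$ to a nil-invariant localizing invariant, and also the initial map to a truncating one.*

*Proof.* The second equivalence follows from (7) and 6.1, with $\Lambda=\mathcal M=k$.

For the first, let $G$ be any localizing invariant. Write
$$G(\mathcal D[x])=G(\mathcal D)\oplus NG(\mathcal D),\qquad G(\mathcal N\otimes\mathcal D)=G(\mathcal D)\oplus\nu G(\mathcal D).$$
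Tensor $\mathcal D$ with the localization sequence
$$\mathcal N\to\operatorname{Perf}(\mathbb P^1)\to\operatorname{Perf}(\mathbb A^1)$$
of the point $\infty$. The middle term contributes two copies of $G(\mathcal D)$, generated by $\mathcal O$ and $\mathcal O_\infty$. The first maps identically to $G(\mathcal D)\subset G(\mathcal D[x])$. The second is the image of $G(\mathcal D)\subset G(\mathcal N\otimes\mathcal D)$. Cancelling them gives the usual natural equivalence $NG\simeq\nu G[1]$.

By iteration, $N^iK\simeq\nu^iK[i]$. For $i\ge1$, the functor $\nu^iK$ is a summand of the cofiber of the map in 6.2. So $\operatorname{Map}(N^iK,H)=0$.

The cofiber of $K\to K(-\otimes k[\Delta^n])$ is a finite sum of functors $N^iK$ with $i\ge1$. Hence this map is an $H$-equivalence for every $n$, and so is its realization $K\to KH$. The last assertion follows because $KH$ is truncating and truncating invariants are nil-invariant. ∎

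**Theorem 6.4.** (The universal property of $KH$) *Let $E$ be an excisive, $M_\infty$-stable functor from $k$-algebras to spectra. Then evaluation at $1\in KH_0(k)$ is an equivalence*
$$\operatorname{Map}(KH,E)\simeq E(k).$$

*Proof.* By 5.0, the functor $E\mapsto E(k)$ on $\mathrm{Hom}$ is corepresented by a homology theory $h_k$, the reflection of the corepresentable functor. Then $Lh_k$ corepresents $H\mapsto H(k)$ on $\mathrm{Tr}$. By 6.3 so does $KH$, with universal element $1$. Hence $Lh_k\simeq KH$. By 5.2,
$$h_k\simeq\operatorname{Res}Lh_k\simeq\operatorname{Res}KH.\qquad∎$$

**Corollary 6.5.** *For every homology theory $E$ there is a map*
$$E(A)\otimes KH(B)\to E(A\otimes B),$$
*natural in $A$ and $B$, for which $1\in KH_0(k)$ acts as the identity. It is unique up to contractible choice.*

*Proof.* The functor $E(A\otimes-)$ is a homology theory. By 6.4, $\operatorname{Map}(KH,E(A\otimes-))\simeq E(A)$ naturally in $A$. ∎

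For a countable algebra $A$, let $h_A\in\mathrm{Hom}$ corepresent $E\mapsto E(A)$. For countable $A$ and $B$, the spectra $ee(A,B)=\operatorname{Map}(h_B,h_A)=h_A(B)$ form the universal excisive, matrix stable bivariant theory. Theorem 6.4 may be restated as follows.

**Corollary 6.6.** (Compare [CT, 8.2.1].) *There is a natural equivalence $ee(k,B)\simeq KH(B)$. In particular $ee(k,B)\simeq ee(k,B[t])$, although $k\to k[t]$ is not an $ee$-equivalence.*

*Proof.* The first assertion is 6.4. The last holds because $K^{\inf}$ distinguishes $k[t]$ from $k$. ∎

**Corollary 6.7.** *Let $TC\to RTC$ be the initial map from $TC$ to a truncating localizing invariant. For every dg category $\mathcal A$ there is a cartesian square*
$$\begin{matrix}K(\mathcal A)&\longrightarrow&TC(\mathcal A)\\ \downarrow&&\downarrow\\ KH(\mathcal A)&\longrightarrow&RTC(\mathcal A).\end{matrix}$$
*On schemes of finite type over $k$, $RTC$ is the cdh sheafification of $TC$.*

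*Proof.* Reflection into $\mathrm{Tr}$ is exact. It fixes $K^{\inf}$, and by 6.3 it takes $K$ to $KH$. This gives the square. On schemes, cdh sheafification also fixes $K^{\inf}$ [LT] and takes $K$ to $KH$ [KST]. ∎

**Remark 6.8.** Nil-invariance alone does not suffice for 6.3 and 6.4. On unital algebras, the functor $A\mapsto K((A^{\rm ab})_{\rm red})$ is nil-invariant and receives a map from $K$. That map does not factor through $KH$, because it is an equivalence on $R[t]$ for $R=k[x^2,x^3]$, and $NK_0(R)\ne0$. So a matrix or Morita condition is needed. Note also that 5.2 gives a universal extension of a homology theory to dg categories; we do not claim that it is the only one.
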